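\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{egs}[thm]{Examples}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\Chu}{\mathsf{Chu}}
\newcommand{\Dial}{\mathsf{Dial}}
\newcommand{\Amb}{\mathsf{Amb}}
\newcommand{\MAdj}{\mathsf{MAdj}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Tot}{Tot}
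\newcommand{\dn}{\mathbin{\downarrow}}

\title{A $*$-autonomous 2-category of adjunctions\\ and a characterization of the Chu construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complete lattices and adjunctions form a $*$-autonomous category in which the dual of a lattice is its opposite. We categorify this fact. The polycategory of multivariable adjunctions is representable on a class of categories that is closed under opposites and contains the locally presentable categories, the topological categories over them, and their Chu constructions. The resulting $*$-autonomous 2-category extends the tensor product of locally presentable categories and models all of classical linear logic. The same holds for $\infty$-categories.

The method also characterizes the Chu construction. If the isomorphisms of a pointed bicomplete category are detected by a set of presentable objects together with a set of copresentable objects, then it is a category of generalized Chu spaces. One further axiom handles the unpointed case. We deduce an intrinsic description of the $*$-autonomous categories $\Chu(V,\Omega)$ with $V$ locally presentable.
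\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introductions}

The two main theorems of this paper share a technique but answer different questions, so each gets its own introduction. In \S\ref{sec:intro-tens} we look for a $*$-autonomous structure \emph{on} a world of categories. In \S\ref{sec:intro-chu} we ask what the individual categories in such a world look like.

\subsection{First Introduction: Tensor products for multivariable adjunctions}
\label{sec:intro-tens}

Multivariable adjunctions play the same role for categories that multilinear maps play for vector spaces. Cheng, Gurski, and Riehl~\cite{CGR14} organized them into a cyclic multicategory. Shulman~\cite{Shu20} recast this as a polycategory $\MAdj$ in which the dual of a category is its opposite. A polycategory with duals is a $*$-autonomous category exactly when it has tensor products and a unit. So we would like to know for which categories there is a category $X\otimes Y$ that turns two-variable adjunctions $(X,Y)\to Z$ into ordinary adjunctions $X\otimes Y\to Z$.

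One dimension down the answer is classical: complete lattices and left adjoints form a $*$-autonomous category $\Sup$~\cite{Bar79,JT84}. Whether dualities of this sort categorify is a long-standing question (see~\cite{PBB06}). The two standard substitutes for $\Sup$ each give something up.
\begin{itemize}
\item Locally presentable categories and left adjoints have tensor products and internal homs~\cite{Kel82,Bir84}, and so do presentable $\infty$-categories~\cite[\S4.8]{HA}. But duality is lost. If a category and its opposite are both presentable then it is a poset, by Gabriel and Ulmer~\cite{GU71} for ordinary categories and by Gei\ss, P\"utzst\"uck, and Ramzi~\cite{GPR26} for $\infty$-categories.
\item The 2-Chu construction of~\cite{Shu20} is a $*$-autonomous 2-category containing $\MAdj$. But its objects are no longer categories. They are pairs of categories, one serving as a formal opposite of the other, and tensor products lead out of $\MAdj$.
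\end{itemize}
(Profunctors form a compact closed bicategory~\cite{DS97}, but if we regard them as adjunctions between presheaf categories, the dual is no longer the opposite.)

We will show that neither sacrifice is necessary. There is no choice about what $X\otimes Y$ must be. An object of a category $Z$ is a multivariable adjunction $Z\to()$. Hence an object of $X\otimes Y$ has to be a multivariable adjunction $(X,Y)\to()$, that is, a functor $X\op\times Y\op\to\Set$ that is representable in each variable. The difficulty is to find a class of categories, closed under this operation and under opposites, on which it has the right universal property.

Suppose that $A$ and $B$ are presentable. Then $A\otimes B$ is their usual tensor product, and $A\otimes B\op$ is the opposite of their usual internal hom. The remaining combination $A\op\otimes B\op$ consists of the mutual left adjunctions between $A$ and $B$, and it turns out to be a \emph{small complete lattice}. In particular it is presentable again. Thus the phenomenon behind the Gabriel--Ulmer theorem, which seemed to rule out duality, is what makes the presentable categories and their opposites into a $*$-autonomous 2-category.

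We can go much further. Call an ordinary category \emph{ambipresentable} if it has small limits and colimits, has arbitrary intersections and cointersections, and admits a faithful functor with both adjoints to some $A\times B\op$ with $A,B$ locally presentable. Examples include topological spaces, topological groups, locally convex spaces, compact Hausdorff spaces, and the usual Chu and Dialectica categories. Our first main result (Theorems~\ref{thm:main} and~\ref{thm:sub}, and Corollary~\ref{cor:lafont}) is the following.
\begin{quote}\itshape
On ambipresentable categories, the polycategory $\MAdj$ is representable. They therefore form a $*$-autonomous 2-category whose morphisms are all the adjunctions, whose duals are opposite categories, and whose dualizing object is $\Set\op$. It has small biproducts and cofree commutative comonoids. The same is true of ambipresentable $\infty$-categories, with spaces in place of sets.
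\end{quote}
This structure is not compact closed (Example~\ref{eg:noncompact}). Unlike $\Sup$ it is also not complete, but that is unavoidable: no 2-category of adjunctions containing $\Set$ and $\Set\op$ has inserters (Proposition~\ref{prop:noins}).

\subsection{Second Introduction: Which categories are Chu constructions?}
\label{sec:intro-chu}

The Chu construction~\cite{Chu79} turns a closed symmetric monoidal category $V$ with pullbacks, together with an object $\Omega$, into a $*$-autonomous category $\Chu(V,\Omega)$ whose objects are pairings $a\otimes b\to\Omega$. It has a couniversal property~\cite{Pav97,Shu20}. That property does not tell us how to recognize a Chu construction from the inside, in the way that Giraud's theorem recognizes a category of sheaves.

To find such a criterion, recall that a cocomplete category is presentable when it has a set $G$ of presentable objects such that the functors $X(g,-)$ jointly detect isomorphisms. The dual condition asks for a set $C$ of copresentable objects such that the functors $X(-,c)$ do so. Imposing \emph{both} conditions leaves only lattices. But there is another self-dual condition, which weakens each of them: we can ask that the functors $X(g,-)$ and $X(-,c)$ detect isomorphisms \emph{together}.

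A Chu construction on a presentable category satisfies this condition, because one family of functors sees $a$ and the other sees $b$. Our second main result (Theorem~\ref{thm:recog}) says that essentially nothing else does.
\begin{quote}\itshape
Let $X$ be a pointed, complete, and cocomplete category or $\infty$-category whose isomorphisms are jointly detected by a set $G$ of presentable objects and a set $C$ of copresentable objects. Then $X$ is equivalent to the category of morphisms $a\to d$ in $X$, where $a$ lies in the colimit closure of $G$ and $d$ lies in the limit closure of $C$.
\end{quote}
Describing an object by its maps from and to some test objects is an old idea, embodied in the Isbell envelope~\cite{Isb66,Pra10}. The point here is that, with no exactness or density hypothesis, \emph{every} such description is realized by an object of $X$, and likewise for morphisms.

If $X$ is not pointed we need one more axiom, which provides an object behaving like the Chu space with no points and no states. The resulting conditions are necessary and sufficient. For $*$-autonomous categories they characterize $\Chu(V,\Omega)$, including its monoidal structure (Theorem~\ref{thm:giraud}).

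Both main theorems rest on a construction of reduced powers. The use of tails of a cardinal goes back to the Gabriel--Ulmer theorem, and iterating them along increasing cardinals is the method of~\cite{GPR26}. There it produces phantom maps in a pointed category, and shows that copresentable objects of a presentable $\infty$-category are subterminal. We use a longer iteration, which gives an exact statement about arbitrary accessible functors (Proposition~\ref{prop:tails}). This is what lets us apply it to categories that are not presentable.

\begin{rmk}\label{rmk:conv}
The proofs for ordinary categories and for $\infty$-categories are the same. So from now on \emph{category} means locally small $\infty$-category, and we say \emph{ordinary} when the hom-spaces are sets. The objects of a category may form any collection in a second universe.

We write $\cS$ for the category of spaces, and $0$ and $1$ for initial and terminal objects. An object is \emph{presentable} if it is $\kappa$-compact for some regular $\kappa$. An object or a category is \emph{copresentable} if it is presentable after passing to opposites. A \emph{monomorphism} is a map whose diagonal is invertible, and \emph{epimorphisms} are dual. We use the theory of presentable categories from~\cite[\S5.5]{HTT}. In particular, a cocontinuous functor from a presentable category to any category has a right adjoint~\cite[5.5.2.9, 5.5.2.10]{HTT}.
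\end{rmk}

\subsection{Outline}

In \S\ref{sec:reduced} we construct the reduced powers and apply them to mutual left adjunctions. In \S\ref{sec:chu} we prove the recognition theorems. In \S\ref{sec:tens} we compute tensor products of presentable and copresentable categories, and in \S\ref{sec:amb} we extend them to ambipresentable ones; these two sections do not use the recognition theorems. Finally, \S\ref{sec:ll} treats the remaining connectives of linear logic.

\section{Reduced powers}
\label{sec:reduced}

Call a map of spaces \textbf{phantom} if its composite with every map from a nonempty finite complex is homotopic to a constant.

\begin{lem}\label{lem:spaces}\
\begin{enumerate}
\item A tower $\cdots\to F_1\to F_0$ of nonempty spaces and phantom maps has contractible limit.
\item Let $f$ be a map of spaces, and let $(f_i)$ be a filtered diagram under $f$ in the arrow category of $\cS$. Suppose that each $f\to f_i$ has a retraction, with no compatibility required. If $\colim f_i$ is invertible, then so is $f$.
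\end{enumerate}
\end{lem}
\begin{proof}
In (i), each transition map is constant on $\pi_0$. So there is a compatible family of components, and hence a point of the limit. With this basepoint, the transition maps are trivial on $\pi_k$ for every $k\ge0$. Thus all the $\lim$ and $\lim^1$ terms in the Milnor sequence~\cite[IX.3.1]{BK72} vanish.

For (ii), a map is invertible just when every homotopy lifting problem against $S^{n-1}\to D^n$, for $n\ge 0$, can be solved. Such a problem for $f$ can be solved in $\colim f_i$. By compactness it can be solved in some $f_i$, and the retraction then gives a solution in $f$.
\end{proof}

For ordinals $\beta<\mu$ we write $[\beta,\mu)$ for the set of $\gamma$ with $\beta\le\gamma<\mu$, and we put $2=\{0,1\}$.

\begin{lem}\label{lem:tail}
Let $\mu$ be an infinite regular cardinal. Suppose $\Theta:\Set\to\cS$ preserves $\mu$-filtered colimits and $\Theta(1)$ is contractible. Then the map
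\[ \lim_{\beta<\mu}\Theta\big(2\times[\beta,\mu)\big)\longrightarrow\Theta(2) \]
induced by the projections is phantom.
\end{lem}
\begin{proof}
Consider a map from a finite complex $K$ to the limit, and let $t:K\to\Theta(2\times\mu)$ be its component at $0$. By compactness, $t$ factors through $\Theta(2\times[0,\beta))$ for some $\beta<\mu$. It also factors through $\Theta(2\times[\beta,\mu))$.

Let $u:2\times\mu\to2$ agree with the projection $\pi$ on $2\times[0,\beta)$ and be constant at $0$ on $2\times[\beta,\mu)$. The first factorization gives $\Theta(\pi)t\simeq\Theta(u)t$. The second shows that $\Theta(u)t$ factors through $\Theta(1)$.
\end{proof}

\begin{prop}\label{prop:tails}
For every uncountable regular cardinal $\kappa$, there are a small $\kappa$-directed poset $I$ and a diagram $T:I\op\to\Set$ of nonempty sets such that the map
\[ \lim_i\Theta(2\times T_i)\longrightarrow\lim_i\Theta(T_i) \]
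is invertible for every $\Theta:\Set\to\cS$ that preserves $\kappa$-filtered colimits.
\end{prop}
\begin{proof}
Choose regular cardinals $\mu_\xi\ge\kappa$, for $\xi<\kappa$, such that $\mu_\xi$ exceeds the cardinality of $\prod_{\eta<\xi}\mu_\eta$. Let $J=\prod_{\eta<\kappa}\mu_\eta$ and $I=\kappa\times J$, with the product orders; both are $\kappa$-directed. Put
\[ T_{\xi,\beta}=\prod_{\eta<\xi}[\beta_\eta,\mu_\eta), \]
with transition maps given by projections and inclusions.

Given $\Theta$, define $\Theta_\xi(S)=\lim_{\beta\in J}\Theta(S\times T_{\xi,\beta})$. By cofinality this limit can be computed over $\prod_{\eta<\xi}\mu_\eta$. Hence $\Theta_\xi$ preserves $\mu_\xi$-filtered colimits~\cite[5.3.3.3]{HTT}, and
\begin{equation}\label{eq:succ}
\Theta_{\xi+1}(S)\simeq\lim_{\gamma<\mu_\xi}\Theta_\xi\big(S\times[\gamma,\mu_\xi)\big).
\end{equation}
We must show that $\lim_\xi\Theta_\xi(2)\to\lim_\xi\Theta_\xi(1)$ has contractible fibers. The fiber over a point $(t_\xi)$ is $\lim_\xi F_\xi$, where $F_\xi$ is the fiber of $\Theta_\xi(2)\to\Theta_\xi(1)$ over $t_\xi$. Each $F_\xi$ is nonempty because $2\to1$ has a section.

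Fix $\xi$, and let $\Theta'(S)$ be the fiber of $\Theta_\xi(S)\to\Theta_\xi(1)$ over $t_\xi$. This functor satisfies the hypotheses of Lemma~\ref{lem:tail} for $\mu_\xi$. By~\eqref{eq:succ}, the map $F_{\xi+1}\to F_\xi=\Theta'(2)$ factors through $\lim_\gamma\Theta'(2\times[\gamma,\mu_\xi))$, so it is phantom.

By Lemma~\ref{lem:spaces}(i), the space $\lim_{\xi<\zeta}F_\xi$ is therefore contractible whenever $\zeta$ has the form $\zeta'+\omega$. Such $\zeta$ are cofinal in $\kappa$, since $\kappa$ is uncountable. Thus $\lim_{\xi<\kappa}F_\xi\simeq\lim_{\zeta<\kappa}\lim_{\xi<\zeta}F_\xi$ is contractible.
\end{proof}

Given such a $T$ and an object $x$ of a complete and cocomplete category, we define the \textbf{reduced power} of $x$ to be
\[ Rx=\colim_{i\in I}x^{T_i}. \]
The diagonals induce a natural map $\delta:x\to Rx$. On spaces, $R$ preserves finite limits and the empty space. Moreover, $\delta$ is a filtered colimit of maps that have retractions. It follows that $\delta:S\to RS$ is injective on $\pi_0$, and that the map from any fiber of $\delta$ to $S$ is phantom.

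An object $u$ is \textbf{subinitial} if the fold map $u\sqcup u\to u$ is invertible. Equivalently, every hom-space out of $u$ is empty or contractible. For varieties of algebras, degeneracy results like the next one are due to Bergman~\cite{Ber87}. The case $A=B\op$, with $H$ the hom-functor, is the Gabriel--Ulmer theorem of~\cite{GU71,GPR26}.

\begin{thm}\label{thm:scarce}
Let $A$ and $B$ be presentable, and let $H:A\times B\to\cS$ be corepresentable in each variable. Then each $H(a,b)$ is empty or contractible. Equivalently, a left adjoint from a copresentable category to a presentable one takes only subinitial values.
\end{thm}
\begin{proof}
Write $H(a,b)\simeq B(Fa,b)\simeq A(F'b,a)$, and fix $b$. Choose an uncountable regular $\kappa$ such that $F'b$ is $\kappa$-compact and the $\kappa$-compact objects generate $B$. Take $T$ from Proposition~\ref{prop:tails}.

For $y\in B$ let $Ly=\lim_iT_i\cdot y$, where the dot denotes a copower, and let $\varepsilon:Ly\to y$ be induced by the fold maps. Applying Proposition~\ref{prop:tails} to $\Theta(S)=B(s,S\cdot y)$ for all $\kappa$-compact $s$, we see that $L$ inverts the fold map $y\sqcup y\to y$. So $L$ identifies the two coprojections, and hence it identifies any two maps $f,f':y\to b$. By naturality, $f\varepsilon\simeq f'\varepsilon$.

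Now $F$ takes powers to copowers, so $F\delta:FRa\to Fa$ factors through $\varepsilon:LFa\to Fa$. Therefore $H(a,b)\to H(Ra,b)$ is constant on $\pi_0$. But $F'b$ is $\kappa$-compact, so this map is also $\delta:H(a,b)\to RH(a,b)$, which is injective on $\pi_0$. Hence $H(a,b)$ has at most one component, for every $a$.

The same is then true of $H(a^K,b)\simeq H(a,b)^K$ for every space $K$. Taking $K=H(a,b)$ shows that $H(a,b)$ is empty or contractible.
\end{proof}

\begin{lem}\label{lem:lattice}
The subinitial objects of a presentable category $A$ form a small complete lattice $\Lambda_A$, which is coreflective in $A$.
\end{lem}
\begin{proof}
They form the full subcategory on which a transformation between cocontinuous functors is invertible. This subcategory is presentable and closed under colimits~\cite[5.5.3.13]{HTT}, hence coreflective. It is a poset, and it is small because each of its elements is a join of elements of a small generating set.
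\end{proof}

\section{Chu categories: the recognition theorem}
\label{sec:chu}

\begin{defn}\label{def:chu}
A \textbf{Chu category} is a category equivalent to a comma category $(A\dn N)$, where $N:D\to A$ is a right adjoint from a copresentable category to a presentable one.
\end{defn}

An object of $(A\dn N)$ consists of $a\in A$, $d\in D$, and a map $a\to Nd$. Equivalently we may give a map $Ma\to d$, where $M\dashv N$, so the opposite of a Chu category is a Chu category. The first description shows that limits exist and are computed componentwise, and the second shows the same for colimits.

\begin{egs}
If $V$ is presentable and closed symmetric monoidal, then $\Chu(V,\Omega)$ is the Chu category of $[-,\Omega]:V\op\to V$. The Isbell envelope of a small category is the Chu category of its Isbell adjunction. Taking $D$ or $A$ to be trivial gives all presentable and all copresentable categories.
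\end{egs}

Given sets $G$ and $C$ of objects of $X$, let $W_G$ be the class of maps inverted by $X(g,-)$ for all $g\in G$. Let $W^C$ be the class of maps inverted by $X(-,c)$ for all $c\in C$.

\begin{thm}\label{thm:recog}
A complete and cocomplete category $X$ is a Chu category if and only if it has a small set $G$ of presentable objects, a small set $C$ of copresentable objects, and an object $e$, such that:
\begin{enumerate}[label=(\alph*)]
\item every map in $W_G\cap W^C$ is invertible;
\item for every $x$, the coprojection $x\to x\sqcup e$ lies in $W_G$ and the projection $x\times e\to x$ lies in $W^C$.
\end{enumerate}
In this case the colimit closure $A$ of $G$ is presentable and has a coreflection $p:X\to A$, and the limit closure $D$ of $C$ is copresentable and has a reflection $q:X\to D$. The functor $\Phi$ sending $x$ to the composite $px\to x\to qx$ is an equivalence from $X$ to the category of morphisms $a\to d$ with $a\in A$ and $d\in D$.
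\end{thm}

If $X$ is pointed, then (b) holds automatically with $e=0$.

\begin{proof}
Suppose first that $X=(A\dn N)$. The projection to $A$ is cocontinuous, so its left adjoint $a\mapsto(a,Ma)$ preserves presentable objects. Let $G$ be the image of a small generating set of $A$, so that $W_G$ consists of the maps with invertible $A$-component. Define $C$ dually, and let $e=(0,1)$. Then (a) and (b) hold.

For the converse, note that the hypotheses are self-dual. Choose an uncountable regular $\kappa$ such that the objects of $G$ are $\kappa$-compact in $X$ and those of $C$ are $\kappa$-compact in $X\op$. Take $T$ from Proposition~\ref{prop:tails}.

The closure $A_\kappa$ of $G$ under $\kappa$-small colimits is small and consists of $\kappa$-compact objects. So $\mathrm{Ind}_\kappa(A_\kappa)\to X$ is fully faithful and cocontinuous~\cite[5.3.5.11, 5.5.1.9]{HTT}, with image $A$. Thus $A$ is presentable and coreflective, and $W_G$ is the class of maps inverted by $p$. The same goes dually for $D$, $q$, and $W^C$. The codomain of $\Phi$ is the Chu category of the adjunction $q|_A\dashv p|_D$, and $\Phi$ is conservative by (a). We will construct a fully faithful right adjoint to $\Phi$.

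Call $x$ \emph{$C$-trivial} if $x\to1$ lies in $W^C$. Any map between $C$-trivial objects lies in $W^C$, so it is invertible as soon as it lies in $W_G$.

\smallskip
\emph{Step 1: a functor that inverts $W_G$.} Let $Ex=R(x\sqcup e)$, with its evident natural map $\eta:x\to Ex$. By (b) and $\kappa$-compactness, for $g\in G$ we have
\begin{equation}\label{eq:gE}
X(g,Ex)\simeq R\,X(g,x)
\end{equation}
naturally in $x$, with $\eta$ corresponding to $\delta$. In particular, $E$ preserves $W_G$. We claim that $Ex$ is always $C$-trivial, from which it follows that $E$ inverts $W_G$.

Put $y=x\sqcup e$, fix $c\in C$, and define
\[ \Theta(S)=X(y^S,c)\simeq X(e\times y^S,c), \]
where the equivalence comes from (b). This functor preserves $\kappa$-filtered colimits, and $X(Ex,c)\simeq\lim_i\Theta(T_i)$. The maps $\iota:e\to y\to y^S$ give a natural section of $e\times y^S\to e$, so $\Theta(\emptyset)$ is naturally a retract of $\Theta(S)$. They also give natural maps
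\[ e\times y^S\longrightarrow e\times y^S\times y^S,\qquad (t,v)\mapsto(t,v,\iota t), \]
and hence a natural map $\sigma:\Theta(2\times S)\to\Theta(S)$. The composite of $\sigma$ with the map induced by the first coprojection $S\to2\times S$ is the identity. Its composite with the map induced by the second is $\Theta(S)\to\Theta(\emptyset)\to\Theta(S)$.

By Proposition~\ref{prop:tails}, the two coprojections induce the same map $\lim_i\Theta(T_i)\to\lim_i\Theta(2\times T_i)$, since both are sections of one equivalence. Therefore the retract $\Theta(\emptyset)=X(1,c)$ of $X(Ex,c)$ is the whole space, as claimed.

\smallskip
\emph{Step 2: exactness.} We show that $W_G$ is closed under small weakly contractible colimits in the arrow category. Let $(w_j)$ be such a diagram in $W_G$, and put
\[ v=\colim_j\,(w_j\sqcup e)\simeq(\colim_jw_j)\sqcup e,\qquad v_i=\colim_j\,(w_j\sqcup e)^{T_i}. \]
Each diagonal $v\to v_i$ has a retraction, given by evaluating at a point of $T_i$. Moreover, $\colim_iv_i\simeq\colim_jEw_j$ is invertible by Step~1. Applying $X(g,-)$ and Lemma~\ref{lem:spaces}(ii), we find that $v\in W_G$. Hence $\colim_jw_j\in W_G$ by (b).

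Dually, $W^C$ is closed under small weakly contractible limits. In particular it is stable under base change, and $C$-trivial objects are closed under pullbacks and limits of towers.

\smallskip
\emph{Step 3: a localization at $W_G$.} We define endofunctors $r_n$ of $X$ together with transformations $\rho_n:\id\to r_n$. Start with $r_0=E$ and $\rho_0=\eta$. Let
\[ r_{n+1}x=r_nx\times_{Er_nx}Ex \]
be the pullback of $\eta$ and $E\rho_n$, and let $\rho_{n+1}$ be induced by the naturality square of $\eta$ at $\rho_n$. Let $r=\lim_nr_n$, taken along the first projections, with its induced map $\rho:\id\to r$. By Steps~1 and~2, every $rx$ is $C$-trivial.

We claim that $\rho_x\in W_G$. Fix $g\in G$, and write $S=X(g,x)$ and $S_n=X(g,r_nx)$. By~\eqref{eq:gE} we have $S_{n+1}\simeq S_n\times_{RS_n}RS$. The fiber of $S\to\lim_nS_n$ over a point $(s_n)$ is $\lim_nF_n$, where $F_n$ is the fiber of $S\to S_n$ over $s_n$. Since $R$ preserves finite limits, the fiber of $S_{n+1}\to S_n$ over $s_n$ is $RF_n$, and $S\to S_{n+1}$ restricts on these fibers to $\delta:F_n\to RF_n$. Now $s_{n+1}$ is a point of $RF_n$, so $F_n$ is nonempty. Also $F_{n+1}$ is the fiber of $\delta$ over this point, so $F_{n+1}\to F_n$ is phantom. The claim follows from Lemma~\ref{lem:spaces}(i).

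Consequently $r$ preserves $W_G$, and since its values are $C$-trivial, it inverts $W_G$. Likewise $\rho_{rx}$ and $r\rho_x$ are invertible, so $r$ is a localization functor~\cite[5.2.7.4]{HTT}. Thus $X(-,ry)$ inverts $W_G$. Since $px\to x$ and $\rho_y$ both lie in $W_G$, we obtain natural equivalences
\begin{equation}\label{eq:r}
X(x,ry)\simeq X(px,ry)\simeq X(px,y).
\end{equation}

\smallskip
\emph{Step 4: the right adjoint.} For a map $t:a\to d$ with $a\in A$ and $d\in D$, let $\Psi t=ra\times_{rd}d$. By~\eqref{eq:r},
\[ X(x,\Psi t)\simeq X(px,a)\times_{X(px,d)}X(qx,d), \]
which is the space of maps $\Phi x\to t$. So $\Phi\dashv\Psi$.

The projection $\Psi t\to ra$ is a base change of $\rho_d$, so it lies in $W_G$. Hence the component $p\Psi t\to a$ of the counit lies in $W_G$, and being a map in $A$ it is invertible. The projection $\Psi t\to d$ is a base change of $rt\in W^C$, so it lies in $W^C$ by Step~2. Hence the other component $q\Psi t\to d$ is invertible too. Thus $\Psi$ is fully faithful, and since $\Phi$ is conservative, it is an equivalence.
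\end{proof}

We now add the monoidal structure. In the next theorem all categories are ordinary and all $*$-autonomous categories are symmetric. We write $\top$ for the unit, $\bot$ for the dualizing object, and $(-)^*$ for duals, and we omit the pairing from the notation $(a,b)$ for an object of $\Chu(V,\Omega)$.

\begin{thm}\label{thm:giraud}
A $*$-autonomous category $X$ is equivalent, as a $*$-autonomous category, to some $\Chu(V,\Omega)$ with $V$ locally presentable if and only if it is cocomplete and has a small set $G$ of presentable objects, containing $\top$ and closed under $\otimes$ up to isomorphism, such that:
\begin{enumerate}[label=(\alph*)]
\item a map $f$ is invertible whenever both $f$ and $f^*$ lie in $W_G$;
\item there is an object $e\cong e^*$ such that $x\to x\sqcup(e\otimes z)$ lies in $W_G$ for all $x$ and $z$.
\end{enumerate}
Condition (b) is automatic if $X$ is pointed.
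\end{thm}
\begin{proof}
The functor $V\to\Chu(V,\Omega)$ sending $a$ to $(a,[a,\Omega])$ is strong monoidal, and it is left adjoint to the cocontinuous functor $(a,b)\mapsto a$. So for necessity we may take $G$ to be the image of a small strong generator of $V$ that contains the unit and is closed under $\otimes$, and take $e=(0,0)$.

Conversely, the hypotheses of Theorem~\ref{thm:recog} hold with $C=G^*$. The colimit closure $V$ of $G$ is closed under $\otimes$, so it is a locally presentable closed symmetric monoidal category. The limit closure of $C$ is $V^*$. Putting $\Omega=p\bot$, we have $X(a,b^*)\cong V(a\otimes b,\Omega)$ for $a,b\in V$. So Theorem~\ref{thm:recog} gives an equivalence of categories
\[ \Phi:X\to\Chu(V,\Omega),\qquad\Phi x=(px,p(x^*)). \]
It commutes with duals and sends $a\in V$ to $(a,[a,\Omega])$. In particular, it preserves $\top$ and $\bot$.

The functor $\Phi$ is the canonical comparison to the Chu construction (\cite{Pav97}, \cite[\S5]{Shu20}), and as such it is lax symmetric monoidal. Explicitly, a map $x\otimes y\otimes z\to\bot$ restricts to a map $px\otimes py\to p(z^*)$ and two similar ones, all inducing the same map $px\otimes py\otimes pz\to\Omega$. This defines a natural map
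\[ \theta:X(x\otimes y\otimes z,\bot)\longrightarrow\Chu(V,\Omega)(\Phi x\otimes\Phi y\otimes\Phi z,\bot) \]
that is symmetric in $x,y,z$. It corresponds by the Yoneda lemma to the constraint $\Phi x\otimes\Phi y\to\Phi(x\otimes y)$, so it remains to show that $\theta$ is bijective.

Both sides take colimits in each variable to limits, and every $(a,b)$ is a pushout of the form
\[ (a,[a,\Omega])\longleftarrow(0,[a,\Omega])\longrightarrow(0,b). \]
So we may assume that each of $x,y,z$ either lies in $V$ or is sent to $0$ by $p$. Two of them are then of the same kind, and by symmetry we may take these to be $x$ and $y$. If $x,y\in V$, the constraint is invertible because $a\mapsto(a,[a,\Omega])$ is strong monoidal.

Suppose instead that $px=py=0$. Then the codomain of $\theta$ is a singleton. The functor $\ell:V\op\to X$ defined by $\Phi\ell b=(0,b)$ is a left adjoint. So is $p$, whose right adjoint corresponds to $a\mapsto(a,0)$. By Theorem~\ref{thm:scarce}, the functor $b\mapsto p(\ell b\otimes z)$ takes subinitial values. Each value maps to $p(\ell0\otimes z)=p(e\otimes z)$, which is initial by (b), and so each value is initial. In particular $p(y\otimes z)=0$. The domain of $\theta$ is $X(x,(y\otimes z)^*)$, which is therefore a set of Chu morphisms of the form $(0,b)\to(a,0)$. This is also a singleton.
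\end{proof}

\begin{eg}
Let $X$ be a pointed cocomplete $*$-autonomous category whose unit is presentable. Suppose that $f$ is invertible whenever $f$ and $f^*$ are bijective on global elements. Then $X$ is a Chu construction on the colimit closure of its unit.

Presentability of the unit cannot be omitted, since $\Sup$ satisfies the other hypotheses. Its unit is not presentable, because the power set of $\kappa$ is the colimit in $\Sup$ of the power sets of smaller ordinals. The unit is a retract of every nonzero object, so $\Sup$ has no nonzero presentable or copresentable objects, and it is not a Chu category.
\end{eg}

\section{Presentable and copresentable categories: the basic tensor products}
\label{sec:tens}

Let $\M(X_1,\dots,X_n)$ be the category of functors $X_1\op\times\cdots\times X_n\op\to\cS$ that are representable in each variable separately. A priori it need not be locally small. As observed in~\cite[\S1.2]{Shu20}, such functors are the same as multivariable adjunctions. We orient adjunctions and their 2-cells along the left adjoints, so that
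\[ \MAdj(X_1,\dots,X_m;Y_1,\dots,Y_n)=\M(X_1,\dots,X_m,Y_1\op,\dots,Y_n\op)\op. \]
For $n=1$ this is the category of functors $X_1\times\cdots\times X_m\to Y_1$ that are left adjoints in each variable.\footnote{The body of~\cite{Shu20} orients adjunctions along their right adjoints. The two conventions are interchanged by taking opposite categories.} We define
\[ X\otimes Y=\M(X,Y). \]
This is also the category of right adjoints $Y\op\to X$, or of right adjoints $X\op\to Y$.

\begin{defn}
A category is \textbf{widely bicomplete} if it has small limits and colimits, intersections of arbitrary (possibly large) families of monomorphisms, and cointersections of arbitrary families of epimorphisms.
\end{defn}

Presentable categories, and hence copresentable ones, are widely bicomplete. Indeed, an object has only a set of subobjects, since a subobject is determined by the maps from generators that factor through it. It has only a set of quotients by Lemma~\ref{lem:lattice} applied to its coslice.

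If $Z$ is widely bicomplete, then the representable functors on $Z$ are closed under small limits and arbitrary intersections, and so are the corepresentable ones. Hence if $X$ and $Y$ are widely bicomplete, $X\otimes Y$ has small limits and arbitrary intersections, computed pointwise. In particular, its monomorphisms are the pointwise ones. What is not automatic is the existence of colimits and of pure tensors.

\begin{defn}
A pair $(X,Y)$ of widely bicomplete categories is \textbf{tensorable} if:
\begin{itemize}
\item $X\otimes Y$ is locally small and widely bicomplete;
\item each evaluation functor $P\mapsto P(x,y)$ is corepresented by an object $x\boxtimes y\in X\otimes Y$; and
\item the objects $x\boxtimes y$ generate $X\otimes Y$ under small colimits and arbitrary cointersections.
\end{itemize}
\end{defn}

In this case $\boxtimes:X\times Y\to X\otimes Y$ is a two-variable adjunction, since $\mathrm{Hom}(x\boxtimes y,P)=P(x,y)$ is representable in $x$ and in $y$.

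\begin{prop}\label{prop:univ}
Let $(X,Y)$ be tensorable, and let $Z,Z_1,\dots,Z_n$ be widely bicomplete, where $n\ge0$.
\begin{enumerate}
\item A functor $\Psi:Z\to X\otimes Y$ is a right adjoint as soon as $z\mapsto\Psi(z)(x,y)$ is corepresentable for all $x$ and $y$.
\item Restriction along $\boxtimes$ is an equivalence $\M(X\otimes Y,Z_1,\dots,Z_n)\simeq\M(X,Y,Z_1,\dots,Z_n)$.
\item Evaluation at the point is an equivalence $\M(\cS,Z_1,\dots,Z_n)\simeq\M(Z_1,\dots,Z_n)$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), consider the class of $P$ for which $\mathrm{Hom}(P,\Psi-)$ is corepresentable. It contains every $x\boxtimes y$, and it is closed under small colimits and cointersections, so it is all of $X\otimes Y$.

Both sides of (ii) are full subcategories of the category of functors $\prod_iZ_i\op\to X\otimes Y$. The left side consists of those that are right adjoints in each variable. The right side consists of those that satisfy the hypothesis of (i) in each variable. So they agree.

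Similarly, both sides of (iii) are full subcategories of the category of functors $\prod_iZ_i\op\to\cS$. They agree because representable functors on $Z_i$ are closed under powers by spaces.
\end{proof}

We write $[X,Y]$ for the category of left adjoints $X\to Y$ and all natural transformations between them.

\begin{prop}\label{prop:base}
Let $A$ and $B$ be presentable. Then the pairs $(A,B)$, $(A,B\op)$, and $(A\op,B\op)$ are tensorable. Moreover:
\begin{enumerate}
\item $A\otimes B$ is presentable;
\item $A\otimes B\op\simeq[A,B]\op$ is copresentable;
\item $A\op\otimes B\op\simeq\Lambda_A\op\otimes\Lambda_B\op$ is a small complete lattice.
\end{enumerate}
\end{prop}
\begin{proof}
Write $A=\mathrm{Ind}_\kappa(A_\kappa)$, where $A_\kappa$ is small and has $\kappa$-small colimits, and let $Y$ be $B$ or $B\op$. The right adjoints $A\op\to Y$ are the continuous functors. So $A\otimes Y$ is the full subcategory of $\Fun(A_\kappa\op,Y)$ on the functors that preserve $\kappa$-small limits.

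If $Y=B$, these are the local objects for a small set of maps, so $A\otimes Y$ is presentable and reflective~\cite[5.5.4.15]{HTT}. If $Y=B\op$, the inclusion is the opposite of $[A,B]\to\Fun(A_\kappa,B)$. This is a cocontinuous functor between presentable categories~\cite[5.5.3.8]{HTT}, so $A\otimes Y$ is copresentable and again reflective.

In both cases, for $a\in A_\kappa$ the reflection of $A_\kappa(-,a)\cdot y$ serves as $a\boxtimes y$. For general $a$ we obtain $a\boxtimes y$ as a colimit of these. Every object of $\Fun(A_\kappa\op,Y)$ is a small colimit of functors $A_\kappa(-,a)\cdot y$, so the pure tensors generate. This proves (i) and (ii), together with tensorability.

For (iii), write $k$ for both coreflections $A\to\Lambda_A$ and $B\to\Lambda_B$. Precomposition with $k\times k$ defines a functor
\[ \Lambda_A\op\otimes\Lambda_B\op\longrightarrow A\op\otimes B\op. \]
By Theorem~\ref{thm:scarce} both sides are posets, and this functor reflects the order because $k$ is surjective. If $H\in A\op\otimes B\op$, then by the same theorem $H(a,-)$ and $H(-,b)$ are corepresented by subinitial objects. Hence $H(a,b)\simeq H(a,kb)\simeq H(ka,kb)$, and the functor is an equivalence.

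Finally, $\Lambda_A\op$ and $\Lambda_B\op$ are small complete lattices, so they are presentable. By (i) they form a tensorable pair whose tensor product is a presentable poset. Thus $(A\op,B\op)$ is tensorable, with $a\boxtimes b=ka\boxtimes kb$.
\end{proof}

\begin{cor}\label{cor:base}
If each of $X$ and $Y$ is a product of a presentable and a copresentable category, then $(X,Y)$ is tensorable and $X\otimes Y$ is again such a product.
\end{cor}
\begin{proof}
For widely bicomplete categories, a functor $Y\op\to X_1\times X_2$ is a right adjoint if and only if its components are. So $(X_1\times X_2)\otimes Y\simeq(X_1\otimes Y)\times(X_2\otimes Y)$. If both pairs $(X_i,Y)$ are tensorable, then so is $(X_1\times X_2,Y)$, with $(x_1,x_2)\boxtimes y=(x_1\boxtimes y,x_2\boxtimes y)$; for generation, use the pure tensors in which $x_1$ or $x_2$ is initial. Now apply this in each variable, and use Proposition~\ref{prop:base}.
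\end{proof}

\begin{rmk}
If $B$ is pointed then $\Lambda_B$ is trivial. So for pointed presentable categories we get
\[ (A\times B\op)\otimes(A'\times{B'}\op)\simeq(A\otimes A')\times\big([A,B']\times[A',B]\big)\op. \]
This is the tensor product of the Chu construction with trivial dualizing object, the case in which the Chu and Dialectica constructions coincide~\cite[\S5]{Shu20}. Here, however, the formal pair $(A,B)$ is realized by the actual category $A\times B\op$.
\end{rmk}

\section{Ambipresentable categories: the $*$-autonomous structure}
\label{sec:amb}

A conservative functor with both adjoints need not be faithful on hom-spaces. We therefore use a slightly weaker notion.

\begin{defn}
A functor is \textbf{weakly faithful} if every map that it inverts and that has a retraction is invertible.
\end{defn}

This condition is self-dual and closed under composition. If a weakly faithful functor preserves pullbacks, then every map it inverts is a monomorphism, as we see by considering the diagonal. Conversely, a functor that inverts only monomorphisms is weakly faithful, since a monomorphism with a section is invertible. Dually, a weakly faithful functor that preserves pushouts inverts only epimorphisms. Applying this to equalizers, we see that a bicontinuous functor between ordinary bicomplete categories is weakly faithful just when it is faithful.

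\begin{defn}
A category is \textbf{ambipresentable} if it is widely bicomplete and admits a weakly faithful functor, having both adjoints, to a product of a presentable and a copresentable category.
\end{defn}

For an ordinary category $X$ this agrees with the definition in \S\ref{sec:intro-tens}. Indeed, the right adjoints $X\to A$ and $X\op\to B$ take values in the $0$-truncated objects, which form ordinary locally presentable categories.

\begin{egs}\
\begin{enumerate}
\item Presentable and copresentable categories are ambipresentable. The latter include affine schemes, profinite groups, and compact Hausdorff spaces.
\item Ambipresentable categories are closed under opposites, small products, and $\Fun(J,-)$ for small $J$. For the last of these, use restriction to the objects of $J$.
\item If $M\dashv N:X_2\to X_1$ is an adjunction between ambipresentable categories, then $(X_1\dn N)$ is ambipresentable. Its projection to $X_1\times X_2$ is conservative and creates limits and colimits. The two adjoints of this projection send $(x_1,x_2)$ to $(x_1,Mx_1\sqcup x_2)$ and to $(x_1\times Nx_2,x_2)$. In particular, Chu categories and iterated Chu constructions are ambipresentable.
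\item A topological functor between ordinary categories is faithful, has both adjoints, and lifts limits and colimits of any size~\cite[\S21]{AHS90}. So a category topological over an ambipresentable one is ambipresentable. This covers topological, uniform, and measurable spaces, topological groups, and locally convex spaces.
\item If $\Omega$ is a complete lattice, the Dialectica category $\Dial(\Set,\Omega)$ of~\cite{dP06} is topological over $\Set\times\Set\op$. The initial lift of a family $(f_i,g_i):(a,b)\to(a_i,b_i,\varphi_i)$ is $\varphi(x,y)=\bigwedge\{\varphi_i(f_ix,y')\mid g_iy'=y\}$.
\end{enumerate}
\end{egs}

An ambipresentable category need not be well-powered, and we have assumed neither a generator nor a cogenerator. We therefore need the following relative form of the special adjoint functor theorem.

\begin{lem}\label{lem:saft}
Let $Z$ have small limits and arbitrary intersections, but do not assume it to be locally small. Let $V:Z\to Z_0$ be a weakly faithful functor to a locally small category. Suppose that $V$ preserves small limits and intersections and has a right adjoint $N$. Then $Z$ is locally small. Moreover, if $F:Z\to\cS$ preserves small limits and intersections and $FN$ is corepresentable, then $F$ is corepresentable.
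\end{lem}
\begin{proof}
For $w\in Z$ let $\widehat w=\Tot\,(NV)^{\bullet+1}w$. The augmented cosimplicial object becomes split after applying $V$. So $w\to\widehat w$ is inverted by $V$, and is therefore a monomorphism. Since $\widehat w$ is a small limit of objects in the image of $N$, the functor $Z(-,\widehat w)$ has small values and inverts every map that $V$ inverts. In particular, $Z$ is locally small.

Next we find an object that corepresents $F$ on the objects $\widehat w$. Work with functors valued in the spaces of a larger universe, so that restriction $N^*$ along $N$ has a left adjoint $N_!$. Both of these preserve corepresentables, since
\[ N_!Z_0(z_0,-)\simeq Z(Nz_0,-)\qquad\text{and}\qquad N^*Z(z,-)\simeq Z_0(Vz,-). \]
As $N^*F$ is corepresentable, the bar resolution $(N_!N^*)^{\bullet+1}F$ has the form $Z(z^\bullet,-)$ for a cosimplicial object $z^\bullet$. Let $z=\Tot z^\bullet$. The augmentation of the bar resolution is a point $u$ of $\Tot F(z^\bullet)\simeq F(z)$.

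After applying $N^*$, the augmented bar resolution is split and consists entirely of corepresentables. Hence $Vz^\bullet$ is a split cosimplicial object whose limit, which is $Vz$, corepresents $FN$. In other words, the map $Z(z,w)\to F(w)$ induced by $u$ is invertible when $w$ is in the image of $N$. Both sides preserve small limits, so it is also invertible at every $\widehat w$.

Finally we cut $z$ down. For each $w\in Z$ and $t\in F(w)$, let $z\to\widehat w$ correspond to the image of $t$ in $F(\widehat w)$, and put $z_t=z\times_{\widehat w}w$. Let $z'$ be the intersection of all the subobjects $z_t$ of $z$. The point $u$ lies in each $F(z_t)\subseteq F(z)$, so it lies in $F(z')$. Since $V$ inverts each $z_t\to z$, it inverts $z'\to z$. So $u$ induces an equivalence $Z(z',\widehat w)\simeq F(\widehat w)$, which restricts to a monomorphism $Z(z',w)\to F(w)$. This monomorphism is surjective on components, because $t$ is the image of $z'\to z_t\to w$.
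\end{proof}

\begin{prop}\label{prop:transfer}
Let $U:X\to X_0$ be a weakly faithful functor with both adjoints. Suppose that $X$ is widely bicomplete and $(X_0,Y)$ is tensorable. Then $(X,Y)$ is tensorable, and $U$ induces a weakly faithful functor $X\otimes Y\to X_0\otimes Y$ with both adjoints.
\end{prop}
\begin{proof}
Write $L\dashv U\dashv N$, and regard objects of the two tensor products as right adjoints out of $Y\op$. Postcomposition with $U$ and with $N$ gives an adjunction $U_*\dashv N_*$, where
\[ (U_*P)(x_0,y)=P(Lx_0,y)\qquad\text{and}\qquad(N_*Q)(x,y)=Q(Ux,y). \]
The functor $U_*$ is weakly faithful because $U$ is. It preserves small limits and intersections because these are pointwise. So Lemma~\ref{lem:saft} applies with $V=U_*$, and $X\otimes Y$ is locally small. The lemma also shows that the following functors of $P\in X\otimes Y$, each of which preserves small limits and intersections, are corepresentable.
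\begin{itemize}
\item The functor $P(x,y)$. Its composite with $N_*$ is corepresented by $Ux\boxtimes y$. Thus pure tensors exist.
\item The functor $\lim_j\mathrm{Hom}(P_j,P)$, for a small diagram $(P_j)$. Its composite with $N_*$ is corepresented by $\colim_jU_*P_j$. Thus small colimits exist.
\item The functor $\bigcap_j\mathrm{Hom}(P_j,P)\subseteq\mathrm{Hom}(P_0,P)$, for any family of epimorphisms $P_0\to P_j$. The left adjoint $U_*$ preserves epimorphisms, and the composite with $N_*$ is corepresented by the cointersection of the $U_*P_j$. Thus cointersections exist.
\item The functor $\mathrm{Hom}(Q,U_*P)$, for $Q\in X_0\otimes Y$. Its composite with $N_*$ is corepresentable because $U_*N_*$ is a right adjoint, by Proposition~\ref{prop:univ}(i) and the formula $(U_*N_*Q')(x_0,y)=Q'(ULx_0,y)$. Thus $U_*$ has a left adjoint $L_!$.
\end{itemize}

It remains to show that the closure $\cP$ of the pure tensors under small colimits and cointersections is everything. We have $L_!(x_0\boxtimes y)\simeq Lx_0\boxtimes y$, and $L_!$ preserves epimorphisms and all colimits. So $\cP$ contains the image of $L_!$. For every $P$ it therefore contains
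\[ P^\circ=\big|(L_!U_*)^{\bullet+1}P\big|. \]
The natural map $P^\circ\to P$ is inverted by $U_*$, since $U_*$ preserves colimits and splits the resolution.

For each map $t:x\boxtimes y\to P$, let $P_t$ be the pushout of
\[ P^\circ\xleftarrow{\ t^\circ\ }(x\boxtimes y)^\circ\longrightarrow x\boxtimes y. \]
Then $P_t\in\cP$. The map $P^\circ\to P_t$ is inverted by $U_*$, so it is an epimorphism. Let $P'\in\cP$ be the cointersection of all these maps. The map $P^\circ\to P$ factors through each $P_t$, hence through $P'$. Since $U_*$ inverts $P^\circ\to P'$, it inverts $P'\to P$, which is therefore a pointwise monomorphism. But every $t\in P(x,y)$ lifts to $P'$ by construction. So $P\simeq P'$ lies in $\cP$.
\end{proof}

Let $\Amb$ denote the (very large, and not locally small) category of ambipresentable categories and left adjoint functors.

\begin{thm}\label{thm:main}
If $X$ and $Y$ are ambipresentable, then $(X,Y)$ is tensorable and $X\otimes Y$ is ambipresentable. Moreover:
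\begin{enumerate}
\item For all lists $\Gamma,\Delta$ of ambipresentable categories, composition with the universal morphisms gives equivalences of categories
\begin{align*}
\MAdj(\Gamma,X\otimes Y;\Delta)&\simeq\MAdj(\Gamma,X,Y;\Delta),&\MAdj(\Gamma,\cS;\Delta)&\simeq\MAdj(\Gamma;\Delta),\\
\MAdj(\Gamma;(X\op\otimes Y\op)\op,\Delta)&\simeq\MAdj(\Gamma;X,Y,\Delta),&\MAdj(\Gamma;\cS\op,\Delta)&\simeq\MAdj(\Gamma;\Delta).
\end{align*}
\item $\Amb$ is closed symmetric monoidal, with tensor product $\otimes$, unit $\cS$, and internal hom $[X,Y]$. It is $*$-autonomous, with dualizing object $\cS\op$ and $[X,\cS\op]\simeq X\op$.
\item The presentable categories, with their usual tensor product, form a full closed symmetric monoidal subcategory of $\Amb$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $X\to X_0$ and $Y\to Y_0$ witness ambipresentability. By Corollary~\ref{cor:base}, the pair $(X_0,Y_0)$ is tensorable, and $X_0\otimes Y_0$ is a product of a presentable and a copresentable category. Apply Proposition~\ref{prop:transfer} once in each variable. This shows that $(X,Y)$ is tensorable, and that the composite $X\otimes Y\to X\otimes Y_0\to X_0\otimes Y_0$ is weakly faithful and has both adjoints. So $X\otimes Y$ is ambipresentable, and (i) follows from Proposition~\ref{prop:univ}.

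For (ii), consider the suboperad of the cartesian $\infty$-operad of large categories whose objects are the ambipresentable categories, and whose operations are the functors that are left adjoints in each variable. By (i), it has binary and nullary operations that are universal even in the presence of further inputs. Composites of such operations are again universal in this sense, so the operad is a symmetric monoidal category.

We have $[X,Y]\simeq(X\otimes Y\op)\op$, which is ambipresentable. By Proposition~\ref{prop:univ}(ii), evaluation induces equivalences
\[ \MAdj(Z;[X,Y])=\M(Z,X\otimes Y\op)\op\simeq\M(Z,X,Y\op)\op=\MAdj(Z,X;Y), \]
so $[X,Y]$ is an internal hom. By Proposition~\ref{prop:univ}(iii) we have $[X,\cS\op]\simeq X\op$, and under this equivalence the evaluation map is the hom-functor of $X$. The evaluation map for $X\op$ is the same hom-functor with its variables interchanged. So the canonical map from $X$ to its double dual is an equivalence.

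Finally, a functor between presentable categories is a left adjoint in each variable just when it is cocontinuous in each variable. Together with Proposition~\ref{prop:base}, this gives (iii).
\end{proof}

The internal homs $[X,Y]$ contain all natural transformations, so they make $\Amb$ into a 2-category. It has several useful substructures.

\begin{thm}\label{thm:sub}
Each of the following classes is closed under $\otimes$ and under opposites, and forms a $*$-autonomous 2-category.
\begin{enumerate}
\item The categories that are either presentable or copresentable.
\item The Chu categories, that is, the categories described by Theorem~\ref{thm:recog}.
\item The ambipresentable categories that are ordinary, or pointed, or stable. The unit is then respectively $\Set$, pointed spaces, or spectra, and the dualizing object is its opposite.
\end{enumerate}
\end{thm}
\begin{proof}
Closure under opposites is clear, and (i) is Proposition~\ref{prop:base}.

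For (ii), let $N:X_2\to X_1$ be a right adjoint between ambipresentable categories, and let $Y$ be ambipresentable. A functor $Y\op\to(X_1\dn N)$ is a right adjoint if and only if its two components are, because the projections are right adjoints and the hom-spaces of a comma category are pullbacks. Hence
\[ (X_1\dn N)\otimes Y\simeq(X_1\otimes Y\dn N_*), \]
where $N_*:X_2\otimes Y\to X_1\otimes Y$ is a right adjoint by Proposition~\ref{prop:univ}(i). Recall also that the comma category of an adjunction between presentable categories is presentable, and dually.

Now let $X$ be the Chu category of a right adjoint $D\to A$, and let $X'$ be another Chu category. The preceding paragraph and Proposition~\ref{prop:base} show that $A\otimes X'$ is a Chu category, say of $N_1:D_1\to A_1$, and that $D_2=D\otimes X'$ is copresentable. They also show that $X\otimes X'$ is the comma category of a right adjoint $D_2\to(A_1\dn N_1)$. Let $H:D_2\to A_1$ and $K:D_2\to D_1$ be its components. An object of $X\otimes X'$ then amounts to an object $d_1\to Kd_2$ of the copresentable category $D_3=(D_1\dn K)$, an object $a\in A_1$, and a map
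\[ a\longrightarrow N_1d_1\times_{N_1Kd_2}Hd_2. \]
The codomain is a pullback of right adjoints $D_3\to A_1$, so it is itself a right adjoint $N_3$. Thus $X\otimes X'\simeq(A_1\dn N_3)$ is a Chu category.

For (iii), note that $X\otimes Y$ is a full subcategory of $\Fun(Y\op,X)$ that is closed under limits and under autoequivalences of $X$. So it is ordinary, pointed, or stable whenever $X$ is. Let $E$ be the proposed unit, which is an idempotent algebra among presentable categories~\cite[\S4.8.2]{HA}. It is the free cocomplete category of the relevant kind on one object, so $E\otimes X\simeq X$ whenever $X$ is of that kind. Our class therefore consists exactly of the $E$-modules in $\Amb$. These inherit the tensor product and the internal hom, with unit $E$, and $[X,E\op]\simeq(X\otimes E)\op\simeq X\op$.
\end{proof}

\begin{rmk}
In the terminology of~\cite[\S6]{Shu20}, the 2-polycategory of multivariable adjunctions between ordinary ambipresentable categories thus has bicategorical tensor products, cotensor products, duals, and a positive unit and counit. The proof of Proposition~\ref{prop:univ}(iii) identifies $\M(\Set,Z_1,\dots,Z_n)$ with the set-valued objects of $\M(Z_1,\dots,Z_n)$, even for $n=0$. This agrees with the proposal in~\cite[\S1.2]{Shu20} that a $(0,0)$-variable adjunction is a set. On complete lattices, $\otimes$ restricts to the tensor product of $\Sup$.
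\end{rmk}

\begin{eg}\label{eg:noncompact}
The only subinitial set or space is the empty one. By Proposition~\ref{prop:base}(iii), both $\Set\op\otimes\Set\op$ and $\cS\op\otimes\cS\op$ are therefore the terminal category. So the dualizing object is not invertible, and neither $\Amb$ nor its ordinary version is compact closed.
\end{eg}

\section{Additives, exponentials, and a missing limit}
\label{sec:ll}

\begin{prop}\label{prop:gpd}
Let $(X_k)$ be a diagram of ambipresentable categories indexed by a small $\infty$-groupoid $K$. Then its limit $X$ is ambipresentable. It is both the limit and the colimit of the diagram in $\Amb$, and each functor $-\otimes Y$ preserves it as a limit.
\end{prop}
\begin{proof}
Limits, colimits, intersections, and cointersections in $X$ are computed componentwise. Choose a point in each component of $K$. The resulting functor $X\to\prod_kX_k$ is conservative. It has both adjoints, namely induction and coinduction, which are given by colimits and limits over the loop spaces of $K$. So $X$ is ambipresentable, and each projection $\pi_k$ has both adjoints.

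The hom-spaces of $X$ are $K$-indexed limits of hom-spaces of the $X_k$. Hence a functor from a widely bicomplete category to $X$ is a left adjoint, or a right adjoint, if and only if all its components are. The statement about left adjoints shows that $X$ is the limit in $\Amb$. Applying this to the diagram $(X_k\op)$ and dualizing shows that $X$ is also the colimit.

The statement about right adjoints shows that the postcomposition functors $(\pi_k)_*$ induce an equivalence $X\otimes Y\simeq\lim_k(X_k\otimes Y)$. The right adjoint of $(\pi_k)_*$ sends $Q$ to $Q(\pi_k-,-)$. So $(\pi_k)_*(x\boxtimes y)\simeq\pi_kx\boxtimes y$, naturally in $x$, $y$, and $k$. Thus this equivalence is the canonical comparison map.
\end{proof}

\begin{cor}\label{cor:lafont}
$\Amb$ has small biproducts, and every object $X$ has a cofree commutative comonoid
\[ !X=\prod_{n\ge0}\big(X^{\otimes n}\big)^{h\Sigma_n}. \]
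Thus $\Amb$ is a Lafont model of full classical linear logic. The same holds for ordinary ambipresentable categories, with $X^{\otimes0}=\Set$.
\end{cor}
\begin{proof}
Suppose that a symmetric monoidal category has colimits indexed by small $\infty$-groupoids, and that its tensor product preserves them in each variable. Then the free commutative monoid on $X$ exists and is $\coprod_n(X^{\otimes n})_{h\Sigma_n}$, by~\cite[\S3.1.3]{HA}. Proposition~\ref{prop:gpd} lets us apply this to $\Amb\op$. The last sentence follows in the same way, because ordinary categories are closed under limits.
\end{proof}

For $\infty$-categorical Lafont models, including the intuitionistic model given by presentable categories, see~\cite{HM25}.

We end with the respect in which $\Sup$ cannot be categorified. It is complete, but no choice of objects makes a self-dual 2-category of adjunctions containing $\Set$ even finitely complete.

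\begin{prop}\label{prop:noins}
Let $\mathcal K$ be a full sub-2-category of the 2-category of ordinary categories, left adjoints, and natural transformations. If $\mathcal K$ contains $\Set$ and $\Set\op$, then it does not have bicategorical inserters.
\end{prop}
\begin{proof}
Let $F:\Set\to\Set\op$ be the power set functor, which is a left adjoint. Let $\mathcal I$ be the inserter of the pair $(F,F)$ among all categories. Its objects are sets $S$ equipped with a function $\varphi:2^S\to2^S$. Its morphisms are the functions $f:S\to S'$ such that $f^{-1}\varphi'=\varphi f^{-1}$.

This category has no weakly terminal object. To see this, take $S$ to be an ordinal $\alpha$, and let $\varphi$ send each proper initial segment $\beta$ to $\beta+1$. For any morphism $f$ out of this object, the image of $f^{-1}$ is closed under unions and under $\varphi$. So it contains every initial segment, and $f$ is injective. No single codomain admits such a morphism for all $\alpha$.

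Now suppose that $\pi:Z\to\Set$ were an inserter of $(F,F)$ in $\mathcal K$. Its 2-cell defines a functor $Z\to\mathcal I$. Evaluation at the point gives equivalences $[\Set,\Set]\simeq\Set$ and $[\Set,\Set\op]\simeq\Set\op$. So the universal property of $Z$, tested on $\Set$, says that the composite $[\Set,Z]\to Z\to\mathcal I$ is an equivalence. In particular, $Z\to\mathcal I$ is essentially surjective. But $Z$ has a terminal object, because $\pi$ has a right adjoint. Its image is weakly terminal in $\mathcal I$, a contradiction.
\end{proof}

\end{document}
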